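\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CR}{\mathcal{R}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Orbit length generating functions:\\
unicritical polynomials and a counterexample to Pink's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pink proved that the orbit length generating functions of the elements of the iterated monodromy group of a postcritically finite quadratic polynomial are rational with a common denominator, and he conjectured the same for all postcritically finite quadratic morphisms. We disprove both halves of this conjecture with an explicit hyperbolic mating: one generating function is transcendental, and the rational ones have no common denominator. We also extend Pink's theorem, including the description of the lowest common denominator, to all postcritically finite polynomials $z^d+c$. For every $d\ge3$ we give a polynomial of degree $d$ with two finite critical points for which there is no common denominator.
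\end{abstract}

\tableofcontents

\section{Introduction}

Let $f\colon\BP^1_\BC\to\BP^1_\BC$ be a postcritically finite morphism of degree $d\ge2$. Its iterated monodromy group $\Gamma_f$ acts on the rooted tree of iterated preimages of a base point. Take a variable $X_p$ for each prime $p\le d$, and for a product $m=\prod p^{m_p}$ of such primes write $[m]:=\prod X_p^{m_p}$. The \emph{orbit length generating function} of $w\in\Gamma_f$ is
$$\Phi_w\ :=\ \sum_{n\ge0}\ \sum_{O}\ [\,|O|\,]\;Y^n,$$
where $O$ runs through the orbits of $w$ on level~$n$. For $d=2$ we write $X:=X_2$; this is the series introduced by Pink \cite{Pink}.

\medskip
The main theorem of \cite{Pink} says that for a quadratic polynomial $f$ all $\Phi_w$ are rational with a common denominator, and it reduces the lowest common denominator to a finite combinatorial problem. Pink asked for an extension to arbitrary degree and for a proof that avoids the classification of Bartholdi and Nekrashevych \cite{BN}. He also conjectured that rationality and the existence of a common denominator hold for every postcritically finite quadratic morphism.

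\medskip
Our main result is that this conjecture is false. \emph{There is a quadratic morphism $f$, with both critical points periodic of period $18$, such that $\Phi_w$ is transcendental over $\BQ(X,Y)$ for an explicit $w\in\Gamma_f$} (Theorem \ref{Trans}). \emph{For the same~$f$, those $\Phi_w$ that are rational have no common denominator} (Theorem \ref{QuadDenom}). The proof follows a family of closed curves that depend on two integers. Eighteen successive lifts reproduce the family, move half of one integer to the other, and increase the sum by~$2$. A curve that splits off on the way records a parity, and the sequence of these parities is not eventually periodic. All calculations are given below and can be checked by hand.

\medskip
In the positive direction, \emph{Pink's theorem holds for every postcritically finite polynomial $z^d+c$}, for prime and composite $d$ alike, again with a finite description of the lowest common denominator (Theorem \ref{Uni}). The proof is geometric and uses no classification. On the other hand, it does not cover those groups in \cite{Pink} that come from no polynomial. The restriction to one finite critical point is needed: \emph{for every $d\ge3$ there is a postcritically finite polynomial of degree $d$ with two finite critical points whose $\Phi_w$ have no common denominator} (Theorem \ref{Cubic}).

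\medskip
Rationality alone is essentially known for polynomials. Their iterated monodromy groups consist of bounded automorphisms by Nekrashevych \cite{Nek}, and these have only finitely many descendants by Bondarenko, Bondarenko, Sidki and Zapata \cite{BBSZ}, who speak of a finite orbit-signalizer. We recall a proof in Section \ref{Gen}. For general contracting groups, Bartholdi and Mitrofanov \cite{BM} showed that even the order of an element is not computable; that result does not concern quadratic morphisms. The closure of $\Gamma_f$ for unicritical $f$ was determined by Adams and Hyde \cite{AH}. It is a coarser invariant than the denominators studied here.

We take from \cite{Pink} the notions of descendant and irreducibility, the normalized series~$\Psi$, and the idea of counting which preperiodic letters occur (Proposition \ref{Irred}). Counting intersections with an invariant graph is a familiar tool in the study of preimages of simple closed curves; see the survey \cite{Pil}.

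\medskip
Two questions are left open:
\begin{itemize}
\item Is there a common denominator for every polynomial all of whose critical points are periodic? Our examples in Section \ref{Two} have a critical point in the Julia set.
\item What is the smallest postcritical set of a quadratic morphism with a non-rational~$\Phi_w$? Ours has $36$ points.
\end{itemize}

\section{General definitions and results}
\label{Gen}

\subsection{Curves and descendants}

Let $f$ be an orientation preserving branched self-covering of the sphere of degree $d\ge2$ with finite postcritical set~$P_f$. A \emph{curve} is a closed path in the complement of~$P_f$, not necessarily simple. If $\gamma$ represents $w\in\Gamma_f$, we write $\Phi_\gamma:=\Phi_w$. This series is unchanged by free homotopy, by reversal of~$\gamma$, and by Thurston equivalence of~$f$. Set $\Lambda:=\BZ[Y,\,X_p: p\le d]$.

Each orbit of length $m$ of $w$ on level $1$ gives a closed lift $\gamma'$ of $\gamma^m$ under~$f$. We call $\gamma'$ a \emph{first descendant} of $\gamma$ of \emph{degree}~$m$, and we call the lifts given by the other orbits its \emph{siblings}. Iteration yields the \emph{descendants} of~$\gamma$. Sorting the orbits by their images on level $1$ gives
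\begin{equation}\label{Rec}
\Phi_\gamma\ =\ 1+Y\sum_{\gamma'}\,[\deg\gamma']\;\Phi_{\gamma'},
\end{equation}
where $\gamma'$ runs through the first descendants. A null-homotopic curve has the series $\Phi_1=1/(1-dY)$. A small simple loop $\lambda$ around a point of $P_f$ has an iterated lift of degree $>1$, so $\Phi_\lambda\ne\Phi_1$. A curve is \emph{irreducible} if it is homotopic to one of its descendants.

\subsection{Rationality for polynomials}

Suppose that $f$ is a polynomial. By a \emph{ray} we mean an external ray or an internal ray of a bounded Fatou component. A \emph{ray system} is a finite set $\CR$ of rays, mapped into itself by~$f$, whose closures form a connected graph in the sphere that contains~$P_f$. One obtains a ray system by joining each finite postcritical point to $\infty$ along one or two preperiodic rays and taking all forward images.

Assume that $\gamma$ avoids the vertices of this graph and meets each $R\in\CR$ transversally, say $\nu_R(\gamma)<\infty$ times. The same then holds for its descendants. As $f$ maps $R$ homeomorphically onto $f(R)$, we have
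\begin{equation}\label{Cross}
\sum_{\gamma'}\nu_R(\gamma')\ =\ \nu_{f(R)}(\gamma).
\end{equation}

\begin{Prop}\label{Rat}
For a postcritically finite polynomial, every $\Phi_\gamma$ is rational and is a $\Lambda$-linear combination of the series of irreducible curves.
\end{Prop}

\begin{proof}
By (\ref{Cross}) the crossing numbers of all descendants of $\gamma$ are bounded. The faces of the graph are simply connected and disjoint from~$P_f$, so the cyclic sequence of oriented crossings of a curve determines its homotopy class. Thus $\gamma$ and its descendants fall into finitely many classes. For these, (\ref{Rec}) is a linear system over $\Lambda$ with determinant $\equiv1\bmod Y$, which proves rationality. If $\gamma$ is not irreducible, each first descendant gives rise to fewer classes than $\gamma$ does. The second assertion therefore follows by induction from (\ref{Rec}) and $1=(1-dY)\Phi_1$.
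\end{proof}

\section{Unicritical polynomials}

Throughout this section $f(z)=z^d+c$ is postcritically finite. Put $p_i:=f^i(0)$, and let $r>s\ge0$ be such that $p_1,\dots,p_r$ are distinct and $p_{r+1}=p_{s+1}$. We assume $c\ne0$, so that $r\ge2$. For $c=0$ the same statements and proofs apply, with the positive real axis as ray system and spider, after deleting all mention of sheets and labels.

\subsection{Sheets and spiders}
\label{Sheets}

\begin{Lem}\label{Pair}
There are two external rays landing at a periodic point $\zeta\notin P_f$ whose union $L$ with $\zeta$ separates $p_1$ from $p_2,\dots,p_r$. If $s=0$, we can take $\zeta$ on the boundary of the Fatou component of~$p_1$, with both rays fixed by~$f^r$.
\end{Lem}

\begin{proof}
Let $H$ be the Hubbard tree, with the branch points and $0,p_1,\dots,p_r$ as vertices. We use the following standard facts \cite{DH,Poi}. Each edge maps homeomorphically onto a union of edges. At a periodic Julia point of~$H$, any two branches are separated by external rays. If $s>0$, the iterated preimages of $0$ are dense in~$H$.

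The number of branches of $H$ cannot decrease along $p_1,\dots,p_r$, and one of these points is an endpoint; hence so is~$p_1$. Let $E$ be the edge at~$p_1$. It suffices to find a periodic Julia point $\zeta$ in the interior of~$E$ and to take the two rays that bound the sector at $\zeta$ containing~$p_1$.

If $s=0$, let $\zeta$ be the point where $E$ leaves the Fatou component of~$p_1$. Since $f^r(H)\subset H$, the map $f^r$ fixes $\zeta$ and this sector. If $s>0$, choose a short arc $I\subset E$ starting at~$p_1$. By density, an iterate of $f$ maps a subarc of $I$ homeomorphically onto an edge. A further iterate of this edge contains an edge at~$0$, whose image contains~$E$. So an iterate of $f$ maps a subarc of $I$ homeomorphically onto~$E$ and has a fixed point $\zeta\in I$. As $p_1$ is not periodic, $\zeta\ne p_1$.
\end{proof}

Let $\Omega$ be the closure of the component of $\BC\smallsetminus L$ that does not contain~$p_1$. Its preimage consists of $d$ disjoint unbounded \emph{sheets} $\Omega_x=e^{2\pi ix/d}\,\Omega_0$ for $x\in\BZ/d$, each mapped homeomorphically onto~$\Omega$. Every $p_i\ne0$ lies in a sheet $\Omega_{x_i}$, and we call $x_i$ its \emph{label}. If $s>0$, then $x_s\ne x_r$ because $f(p_s)=f(p_r)$.

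We also need disjoint arcs $R_i$ from $p_i$ to~$\infty$, called \emph{legs}, which form a \emph{spider} as in \cite{HS}. If $s>0$, a spider is any choice of external rays at the~$p_i$. If $s=0$, let $R$ be the internal ray from $p_1$ to $\zeta$ followed by one ray of~$L$. Then $R_i$ is $f^{i-1}(R)$, pushed slightly into the sector containing $p_i$ near $f^{i-1}(\zeta)$. In both cases $R_1$ avoids the interior of~$\Omega$, and the preimage of a spider contains a spider.

\subsection{Some rational functions}

For $a\in\BZ/d$ let $\ord(a)$ be its additive order, and put
$$\kappa(a)\ :=\ \frac{d}{\ord(a)}\,[\ord(a)]-d.$$
Define a map $\tau$ from $(\BZ/d)^r$ to itself by $(\tau e)_i:=e_{i+1}$, where $e_{r+1}:=e_{s+1}$, with one exception: if $s>0$ and $e_1=0$, then $(\tau e)_s:=0$. There are unique power series $\Psi_e$ satisfying
\begin{equation}\label{PsiDef}
\Psi_e\ =\ \begin{cases}
Y\kappa(e_1)+Y\,[\ord(e_1)]\,\Psi_{\tau e}&\text{if }e_1\ne0,\\
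Y^{s+1}\kappa(e_{s+1})+Y\,\Psi_{\tau e}&\text{if }e_1=0.
\end{cases}
\end{equation}
If $\tau^ne=e$, then $\Psi_e$ is rational with denominator dividing
\begin{equation}\label{Binom}
1-Y^n\prod_{0\le j<n}\bigl[\ord\bigl((\tau^je)_1\bigr)\bigr].
\end{equation}

\begin{Def}\label{Adm}
A vector in $(\BZ/d)^r$ is \emph{admissible} if it is periodic under $\tau$ and every $e$ in its orbit satisfies:
\begin{enumerate}
\item[(a)] The labels $x_i$ with $p_i\ne0$ and $(\tau e)_i\ne0$ lie in a single coset of $\langle e_1\rangle$.
\item[(b)] If $s=0$, then $e_1$ is zero or a unit.
\end{enumerate}
\end{Def}

For a curve $\gamma$ let $e_i(\gamma)$ be its winding number around $p_i$ modulo~$d$, and put $\Psi_\gamma:=(1-dY)\Phi_\gamma-1$. Counting signed crossings with a spider shows that the winding numbers of the first descendants around $p_i$ add up to that of $\gamma$ around~$p_{i+1}$.

Call a first descendant $\gamma'$ of $\gamma$ \emph{principal} if $e(\gamma')=\tau e(\gamma)$ and its siblings are null-homotopic, with one allowed exception: if $s>0$ and $e_1(\gamma)=0$, one sibling may be homotopic to a power of a small loop around~$p_s$.

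\begin{Lem}\label{Principal}
If $\gamma_{n+1}$ is a principal first descendant of $\gamma_n$ for all $n\ge0$, then $\Psi_{\gamma_0}=\Psi_{e(\gamma_0)}$.
\end{Lem}

\begin{proof}
Write $e=e(\gamma)$. The group $\BZ/d$ of rotations permutes the first descendants of $\gamma$ transitively with stabilizer $\langle e_1\rangle$, and each has degree $\ord(e_1)$. Thus (\ref{Rec}) becomes
$$\Psi_\gamma\ =\ Y\kappa(e_1)+Y\,[\ord(e_1)]\sum_{\gamma'}\Psi_{\gamma'}.$$
By induction on $i\le s$, the $a$-fold loop around $p_i$ has $\Psi=Y^i\kappa(a)$. An exceptional sibling has winding number $\equiv e_{s+1}$ around~$p_s$. Hence the $\Psi_{\gamma_n}$ satisfy the recursion (\ref{PsiDef}), which determines them modulo every power of~$Y$.
\end{proof}

\subsection{Properties of irreducible curves}

If $s>0$, let $\CR$ consist of all external rays landing on the orbits of $p_1$ and~$\zeta$. If $s=0$, let it consist of the forward images of the rays of $L$ and of the internal ray from $p_1$ to~$\zeta$. All rays in $\CR$ are periodic, except those landing at $p_1,\dots,p_s$.

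Fix an irreducible curve $\gamma_0$ and successive first descendants $\gamma_1,\gamma_2,\ldots$ whose homotopy classes form a periodic sequence. By (\ref{Cross}) the total number of crossings of $\gamma_n$ with periodic rays of $\CR$ does not increase. After discarding finitely many periods we may assume that it is constant. Then
\begin{equation}\label{NoCross}
\text{no sibling of $\gamma_{n+1}$ crosses a periodic ray of $\CR$.}
\end{equation}

\begin{Lem}\label{Coherent}
Each sheet is met by at most one first descendant of~$\gamma_n$. The labels of the sheets met by $\gamma_{n+1}$ lie in a single coset of $\langle e_1(\gamma_n)\rangle$.
\end{Lem}

\begin{proof}
If $\gamma_n$ avoids~$L$, then either no first descendant meets a sheet, or each sheet contains exactly one of them. Otherwise, any first descendant that meets a sheet crosses its boundary. The sheet containing the periodic preimage of $\zeta$ is bounded by periodic rays of~$\CR$, so by (\ref{NoCross}) it is met by $\gamma_{n+1}$ alone. Both assertions follow on applying the rotations.
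\end{proof}

\begin{Prop}\label{Irred}
The vector $e(\gamma_0)$ is admissible, and $\Psi_{\gamma_0}=\Psi_{e(\gamma_0)}$.
\end{Prop}

\begin{proof}
A curve with non-zero winding number around $p_i\ne0$ meets $\Omega_{x_i}$. By Lemmas \ref{Principal} and \ref{Coherent} it is therefore enough to prove that each $\gamma_{n+1}$ is principal and that \ref{Adm}\,(b) holds.

Suppose that $s=0$. By (\ref{NoCross}) the siblings of $\gamma_{n+1}$ are null-homotopic, so it is principal. All first descendants have the same winding number around $p_r=0$. If $e_1(\gamma_n)$ is not a unit, there is a sibling, so this number is zero and $e_1(\gamma_n)=0$.

Suppose that $s>0$. Let $I_n$ be the set of $i\le s$ such that $\gamma_n$ crosses a ray at~$p_i$. If $i\in I_{n+1}$ and $i<s$, then $i+1\in I_n$. If $s\in I_{n+1}$, then $\gamma_n$ crosses a ray at $p_{s+1}$, so by (\ref{Cross}) and (\ref{NoCross}) the curve $\gamma_{n+1}$ crosses a ray at~$p_r$. It then meets the two different sheets $\Omega_{x_s}$ and~$\Omega_{x_r}$. With Lemma \ref{Coherent} we obtain
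\begin{equation}\label{Chain}
s\in I_{n+1}\ \Longrightarrow\ e_1(\gamma_n)\ne0\ \Longrightarrow\ 1\in I_n.
\end{equation}
Thus $i\mapsto i+1\bmod s$ embeds $I_{n+1}$ into~$I_n$. After discarding further periods it is a bijection for all~$n$, and the implications in (\ref{Chain}) are equivalences.

If a sibling of $\gamma_{n+1}$ crossed a ray at $p_i$ with $i<s$, we would have $i+1\in I_n$ and hence $i\in I_{n+1}$, contrary to Lemma \ref{Coherent}. So the siblings cross at most the rays at~$p_s$, and by the same lemma at most one first descendant does so. If $e_1(\gamma_n)\ne0$, this is $\gamma_{n+1}$, and all siblings are null-homotopic. If $e_1(\gamma_n)=0$, then $\gamma_{n+1}$ avoids these rays, and a sibling that crosses them is homotopic to a power of a small loop around~$p_s$. In both cases $\gamma_{n+1}$ is principal.
\end{proof}

\subsection{The lowest common denominator}

\begin{Prop}\label{Exists}
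For every admissible $e$ there is a curve $\gamma$ with $\Psi_\gamma=\Psi_e$.
\end{Prop}

\begin{proof}
If $s=0$, replace all non-zero entries of $e$ by~$1$; this affects neither admissibility nor~$\Psi_e$. View the entries as integers $0\le e_i<d$. Say that a curve has \emph{type $e$} if, for some spider, it makes one small $e_i$-fold loop around each $p_i$ with $e_i\ne0$ and otherwise avoids the legs. Such curves exist. By Lemma \ref{Principal} it suffices to show that a curve $\gamma$ of type $e$ has a principal first descendant of type~$\tau e$.

The part of $\gamma$ outside its loop around $p_1$ is connected and avoids~$R_1$. It has one lift in each component of $f^{-1}(\BC\smallsetminus R_1)$, and each such component contains the interior of one sheet. A first descendant consists of the lifts belonging to one coset $C$ of $\langle e_1\rangle$, joined by arcs near~$0$. Apart from these arcs, it meets the lifted spider only in an $e_{i+1}$-fold loop around each $p_i\ne0$ with $x_i\in C$. The arcs near $0$ meet the lifted spider only if $s=0$ and $e_1=1$. In that case they cross the leg at $p_r$ once, and the crossing can be deformed into a small loop.

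Choose $C$ as in \ref{Adm}\,(a). The corresponding descendant contains all the loops required by~$\tau e$. The only other loop that can occur is the one around~$p_s$, when $s>0$ and $e_1=0\ne e_{s+1}$. Then $C=\{x_r\}$, so this loop belongs to a sibling, as required.
\end{proof}

\begin{Thm}\label{Uni}
Let $f(z)=z^d+c$ be postcritically finite. The series $\Phi_w$ for $w\in\Gamma_f$ are rational, and their lowest common denominator is $(1-dY)\cdot D$, where $D$ is the lowest common denominator of the finitely many $\Psi_e$ with $e$ admissible.
\end{Thm}

\begin{proof}
By Propositions \ref{Rat}, \ref{Irred} and \ref{Exists}, the $\Lambda$-module spanned by all $\Phi_w$ is generated by $1/(1-dY)$ and the $\Psi_e/(1-dY)$ with $e$ admissible. The polynomial $1-dY$ is coprime to all polynomials (\ref{Binom}).
\end{proof}

\section{Polynomials with two critical points}
\label{Two}

\subsection{The polynomial}

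Fix $d\ge3$. Consider the tree consisting of the path
$$p_2\,-\,u_1\,-\,\alpha\,-\,u_0\,-\,p_3\,-\,u'\,-\,\omega$$
and one further edge from $u_0$ to a vertex~$p_1$. Define the dynamics by
$$u'\mapsto u_0\mapsto u_1\mapsto u_0,\qquad
\omega\mapsto p_1\mapsto p_2\mapsto p_3\mapsto\alpha\mapsto\alpha,$$
with local degree $2$ at~$u_0$, local degree $d-1$ at~$\omega$, and local degree $1$ elsewhere. Each edge maps onto an edge. Assign angles as follows. At $u_0$ the edges to $\alpha,p_1,p_3$ have the directions $0,\frac14,\frac12$. At $u_1$ those to $\alpha,p_2$ have the directions $0,\frac12$. At $u'$ those to $p_3,\omega$ have the directions $0,\frac14$. The two edges at $\alpha$ are opposite, as are those at~$p_3$.

At every vertex the dynamics multiplies angles by the local degree, so this is an abstract Hubbard tree. Poirier \cite[Thm.\,A]{Poi} proved that such a tree is realized by a postcritically finite polynomial if and only if any two adjacent Julia vertices have iterates at distance $>1$. Here the Fatou vertices are $u_0,u_1,u'$, and no two Julia vertices are adjacent. We obtain a polynomial $f$ of degree $d$ whose finite postcritical points are $u_0,u_1,p_1,p_2,p_3,\alpha$.

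Let $U_0,U_1,U'$ be the Fatou components of $u_0,u_1,u'$; they are Jordan domains. The map $f^2$ sends $[u_0,\alpha]$ homeomorphically to itself, so by \cite[Prop.\,I.1.18]{Poi} the point where this edge leaves $U_0$ is~$\alpha$. Hence all edges are closed internal rays, and a vertex lies on the boundary of one of the three components if and only if it is adjacent to the center. Choose discs $D_i\supset\overline U_i$ for $i=0,1$ that contain no further postcritical points. Their preimages are as follows.
\begin{itemize}
\item The set $f^{-1}(D_0)$ consists of two discs. The first has degree $d-1$ and contains $d-1$ preimages of $\overline U_0$ attached at~$\omega$, which we call petals. One petal is $\overline{U'}$, and the only postcritical point in this disc is~$p_3$. The second disc has degree $1$ and contains~$\overline U_1$.
\item The set $f^{-1}(D_1)$ consists of a disc of degree $2$ containing $\overline U_0$ and of $d-2$ discs of degree $1$ without postcritical points.
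\end{itemize}

\subsection{Denominators}

\begin{Thm}\label{Cubic}
For this polynomial the series $\Phi_w$ for $w\in\Gamma_f$ are rational but have no common denominator.
\end{Thm}

\begin{proof}
Rationality is Proposition \ref{Rat}. Let $K\equiv3\bmod4$ and $0<j<K$. Run $K$ times around an equipotential in~$U_0$, so that the internal angle at the parameter $x\in\BR/\BZ$ is~$Kx$. A \emph{detour} at $x$ goes out along the internal ray, circles its endpoint once, and returns. Let $\gamma_j$ be the curve with positive detours at $x=0,\frac12,\frac34$ and negative detours at the same parameters shifted by~$j/K$. These detours circle $\alpha,p_3,p_1$, respectively.

Since $\gamma_j$ has winding number zero around~$p_1$, all its first descendants have degree~$1$. One of them runs around~$U_1$, with detours around $\alpha$ at $0,\frac jK$ and around $p_2$ at $\frac12,\frac12+\frac jK$; the other two detours become trivial. This curve in turn has $d-2$ null-homotopic first descendants and one of degree~$2$. The latter has detours at the halves of these four parameters. After the trivial ones are removed it is $\gamma_{j'}$, where $2j'\equiv j\bmod K$.

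The other $d-1$ first descendants of $\gamma_j$ run through the petals. They pass to the next petal at $x=\frac34$ and back at $x=\frac34+\frac jK$. A detour at $x=0$ or $x=\frac jK$ circles $p_3$ exactly when it is made from the petal~$\overline{U'}$. The pairs $\{0,\frac jK\}$ and $\{\frac34,\frac34+\frac jK\}$ are linked in $\BR/\BZ$ if and only if $\frac14<\frac jK<\frac34$. If they are not linked, both detours around $p_3$ belong to the same descendant, and all $d-1$ descendants are null-homotopic. If they are linked, two descendants are instead homotopic to $\lambda^{\pm1}$, where $\lambda$ is a small loop around~$p_3$.

Put $M:=X_2Y^2$ and $\Delta:=2Y(\Phi_\lambda-\Phi_1)\ne0$. We have shown that
$$\Phi_{\gamma_j}\ =\ F+M\,\Phi_{\gamma_{j'}}+
\begin{cases}\Delta&\text{if }\frac14<\frac jK<\frac34,\\0&\text{otherwise,}\end{cases}$$
with a rational function $F$ independent of $j$ and~$K$. Take $K=2^m-1$ with $m\ge2$ and start at $j=2^{m-1}$. Then $j$ cycles through $2^{m-1},2^{m-2},\dots,1$, and only the first two values contribute~$\Delta$. Therefore
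$$\Phi_{\gamma_j}\ =\ \frac{F}{1-M}+\frac{(1+M)\,\Delta}{1-M^m}.$$
The degree of the reduced denominator tends to infinity with~$m$.
\end{proof}

\section{A quadratic morphism with a transcendental generating function}

\subsection{The mating}

Put $N:=2^{18}-1$. We measure angles in $\BR/N\BZ$, with representatives in $[1,2^{18}]$. For $t\in\BZ/18$ let $\phi_t$ be the representative of $2^t(1+2^3+2^8)$. Then $\phi_t$ is odd exactly for $t=0,-3,-8$. The $\phi_t$ above $2^{16}$ are
\begin{equation}\label{Order}
2^{16}<\phi_{-2}<\phi_{-10}<\phi_{-5}<2^{17}<\phi_{-1}<\phi_{-9}<\phi_{-4}<\phi_{-2}+\tfrac N2<2^{18}.
\end{equation}

Let $f_-$ be the center of the hyperbolic component of the Mandelbrot set at whose root the parameter ray of angle $\phi_{-1}/N=131204/262143$ lands. Let $f_+$ be the center of the satellite of the main cardioid with rotation number $17/18$. Both critical points have period~$18$. Let $f$ be the formal mating. It acts as $f_-$ on the southern hemisphere, as $f_+$ on the northern one, and by doubling on the equator, which we parametrize by the angles of~$f_-$.

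By the theorem of Rees, Shishikura and Tan \cite{Tan} (see also \cite[\S4]{Jung}), the formal mating of two critically periodic quadratic polynomials that are not in conjugate limbs is Thurston equivalent to a rational map. The limb conjugate to that of $f_+$ lies between the parameter angles $1/N$ and $2/N$, so the theorem applies. For the calculation of the $\Phi_w$ we may thus identify $f$ with a quadratic morphism whose two critical points have period~$18$.

In the south, the ray of angle $\phi_{-1}$ is one of the two rays of Lemma \ref{Pair}; see \cite{DH,Sch}. As in Subsection \ref{Sheets} we get a spider with one leg at each point $\phi_t$ of the equator. The leg at $\phi_{-1}$ leads to the critical value. Its preimage is an arc through the critical point from $\phi_{-2}$ to $\phi_{-2}+N/2$.

In the north, eighteen rays join a fixed point $\alpha$ to the points $2^i$ of the equator. Each of the sectors between them contains one postcritical point, and the sector over $[2^{17},2^{18}]$ contains the critical point. The rays from the other preimage $\alpha'$ of $\alpha$ end at the points $2^i+N/2$, which lie in
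$$J\ :=\ [\,2^{17}+\tfrac12,\ 2^{18}-\tfrac12\,].$$
The region between $J$ and the two outermost of these rays lies in the critical sector and is the image of the other seventeen sectors under the deck involution. It therefore contains no postcritical point.

\subsection{Recursion relations}

We use $\alpha$ as base point and compose paths from left to right. Define loops with indices in $\BZ/18$ as follows.
\begin{itemize}
\item For $0\le i\le17$ the loop $g_i$ descends the ray to~$2^i$, moves forward along the equator to $2^{i+1}$, and ascends to~$\alpha$.
\item If $2^i<\phi_t<2^{i+1}$, the loop $b_t$ descends to $2^{i+1}$ and moves backward to $\phi_t-\varepsilon$. It then goes around the leg at $\phi_t$ to $\phi_t+\varepsilon$, moves forward to $2^{i+1}$, and ascends.
\end{itemize}
Connect $\alpha$ to $\alpha'$ by descending to $2^{18}$, moving backward to $2^{18}-\frac12$, and ascending. We write $\gamma=(\gamma_0,\gamma_1)\,\sigma^\mu$ if the lifts of $\gamma$ that start at $\alpha$ and $\alpha'$, closed up with this connection, are $\gamma_0$ and~$\gamma_1$. Here $\mu=1$ if the lifts interchange $\alpha$ and~$\alpha'$, and $\mu=0$ otherwise.

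\begin{Prop}\label{Wreath}
With $z:=b_{-10}\,b_{-5}\,g_{-1}\,b_{-1}\,b_{-9}\,b_{-4}$ we have
$$\begin{array}{ll}
g_0=(g_{-1},1)\,\sigma,\qquad& g_t=(g_{t-1},1)\quad\text{for }t\ne0,\\[3pt]
b_{-1}=(b_{-2}\,z,\ z^{-1})\,\sigma,\qquad& b_t=(1,b_{t-1})\quad\text{for }t=0,-3,-8,\\[3pt]
& b_t=(b_{t-1},1)\quad\text{for all other }t.
\end{array}$$
\end{Prop}

\begin{proof}
The region over $J$ has no postcritical point. So ascending a ray from $x\in J$ to $\alpha'$ and returning to $\alpha$ by the connection is homotopic to moving forward from $x$ to $2^{18}$ and ascending.

For $t\ne0$ the lift of $g_t$ at $\alpha$ is $g_{t-1}$, and the lift at $\alpha'$ stays in the region over~$J$. The lift of $g_0$ at $\alpha$ runs along $[2^{17},2^{17}+\frac12]$ to $\alpha'$ and closes up to~$g_{-1}$. Its lift at $\alpha'$ is the reversed connection.

For $t\ne-1$ the lift of $b_t$ at $\alpha$ goes around the lifted leg at $\phi_t/2$, and the lift at $\alpha'$ goes around the one at $(\phi_t+N)/2\in J$. The first of these points is $\phi_{t-1}$ if $\phi_t$ is even, and the second is $\phi_{t-1}$ if $\phi_t$ is odd. The other lifted leg does not end in~$P_f$.

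The lift of $b_{-1}$ at $\alpha$ descends to $2^{17}$ and moves backward to just below~$\phi_{-2}$. It crosses the southern hemisphere to just above $\phi_{-2}+N/2$ without meeting a leg, moves forward, and ascends to~$\alpha'$. The complement of the legs in the southern hemisphere is simply connected. So the crossing is homotopic to the path that follows the equator forward and goes around each leg it meets. By (\ref{Order}) the lift closes up to $b_{-2}\,z$. The lift at $\alpha'$ crosses in the opposite direction and arrives just above~$\phi_{-2}$, so it closes up to~$z^{-1}$.
\end{proof}

\subsection{Rewriting rules}

To avoid the shift of indices we use the following convention. A word in the letters $g_t^{\pm1},b_t^{\pm1}$ \emph{at time~$n$} stands for the curve obtained by replacing each index $t$ by $t-n$. Its first descendants are written as words at time $n+1$. Words may be permuted cyclically. At time~$n$, Proposition \ref{Wreath} reads
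$$g_n=(g_n,1)\,\sigma,\qquad b_{n-1}=(b_{n-1}z_n,\ z_n^{-1})\,\sigma,\qquad
b_t=(1,b_t)\ \text{ for }t=n,\,n-3,\,n-8,$$
and $x=(x,1)$ for all other letters~$x$, where
$$z_n\ :=\ b_{n-9}\,b_{n-4}\,g_n\,b_n\,b_{n-8}\,b_{n-3}.$$
We say that $g_n$ and $b_{n-1}$ are \emph{active} at time $n$ and that $b_n,b_{n-3},b_{n-8}$ \emph{jump}, and likewise for their inverses. For a word $S$ without active letters, let $S^1$ be the word formed by its jumping letters and $S^0$ the word formed by the others. Then $S=(S^0,S^1)$. For such words $S,A,B,C$, multiplying out gives the following first descendants:
$$\begin{array}{lrcl}
\text{(R1)}& S&\rightsquigarrow& S^0\ \text{ and }\ S^1,\\[3pt]
\text{(R2)}& g_nS&\rightsquigarrow& g_nS^1S^0,\\[3pt]
\text{(R3)}& g_nA\cdot g_nB\cdot g_nC&\rightsquigarrow& g_nA^1B^0\cdot g_nC^1A^0\cdot g_nB^1C^0,\\[3pt]
\text{(R4)}& b_{n-1}S&\rightsquigarrow& b_{n-1}S\quad\text{if $S^1$ is empty},\\[3pt]
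\text{(R5)}& b_{n-1}g_nS&\rightsquigarrow& b_{n-1}z_nS^0\ \text{ and }\ z_n^{-1}g_nS^1.
\end{array}$$
In (R2)--(R4) the descendant has degree~$2$. In (R1) and (R5) we follow the descendant listed first and call the other one a \emph{side word}.

\begin{Lem}\label{Side}
The series of every side word is rational.
\end{Lem}

\begin{proof}
In the original indices a side word lies in the group generated by $b_{-1}$, $b_{-4}$, $b_{-9}$, $g_{-1}^{-1}b_{-5}g_{-1}$ and $g_{-1}^{-1}b_{-10}g_{-1}$. Up to homotopy each of these loops descends to $2^{18}$, stays in the closed southern hemisphere, and returns along the same ray. So a side word is freely homotopic to a curve in the southern hemisphere. This hemisphere is completely invariant, and Proposition \ref{Rat} applies to~$f_-$.
\end{proof}

Abbreviate $a:=b_0$. Then
$$z_1=b_{10}b_{15}\,g_1\,b_1b_{11}b_{16},\qquad
z_4=b_{13}\,a\,g_4\,b_4b_{14}b_1,\qquad
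z_9=a\,b_5\,g_9\,b_9b_1b_6.$$
We need to distinguish the following two side words at time~$5$:
$$\rho_0\ :=\ z_4^{-1}g_4\,b_4b_1,\qquad \rho_1\ :=\ z_4^{-1}g_4\,b_1b_4.$$

\begin{Lem}\label{Differ}
The rational function $\Delta:=\Phi_{\rho_1}-\Phi_{\rho_0}$ is non-zero.
\end{Lem}

\begin{proof}
Put $Q:=g_4^{-1}a^{-1}b_{13}^{-1}g_4$. Up to conjugacy we have $\rho_0=b_{14}^{-1}\cdot b_4^{-1}Q\,b_4$ and $\rho_1=b_1^{-1}b_{14}^{-1}\cdot b_4^{-1}Qb_1\,b_4$. At time $5$ the letter $b_4$ is active and none of these letters jumps. So, up to conjugacy, the first descendants of $\rho_0$ are $b_{14}^{-1}$ and~$Q$, and those of $\rho_1$ are $b_1^{-1}b_{14}^{-1}$ and~$Qb_1$. At the times $6,\dots,9$ only (R1) applies. It splits off $a^{-1}$ at time $8$ and $b_1^{\pm1}$ at time~$9$.

Thus both words have $32$ descendants at time~$10$, each obtained by lifts of degree~$1$. For $\rho_0$ the non-trivial ones are $b_{14}^{-1}$, $a^{-1}$ and $g_4^{-1}b_{13}^{-1}g_4$. For $\rho_1$ they are the same together with $b_1$ and~$b_1^{-1}$. Hence $\Delta=2Y^5(\Phi_\lambda-\Phi_1)$ for a small loop $\lambda$ around a postcritical point.
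\end{proof}

\subsection{A family of growing words}

Consider integers $k,l\ge1$ with odd sum and an index $\iota\in\{1,2\}$. Put $l_\iota:=l$, $h_\iota:=g_{12}$ and $H_\iota:=g_{12}b_4$. For the other index put $l_{3-\iota}:=0$, and let $h_{3-\iota}$ and $H_{3-\iota}$ be empty. With $G:=g_4g_6g_7g_{16}$ define the word
$$w(k,l,\iota)\ :=\ g_0\,g_8a^kg_9b_1g_3H_1\ \cdot\ g_0\,g_{11}b_3g_8a^{l_1}g_3Gb_8\ \cdot\ g_0\,g_8a^{l_2}g_3H_2$$
at time~$0$. Set
\begin{equation}\label{Halve}
(k',l')\ :=\ \begin{cases}(k/2,\ l+k/2)&\text{if $k$ is even,}\\ (k+l/2,\ l/2)&\text{if $l$ is even,}\end{cases}
\end{equation}
and define $l'_1,l'_2$ from $l'$ and $\iota$ as above.

\begin{Prop}\label{Period}
Let $\eta\in\{0,1\}$ be the parity of $l+\iota$. There is a rational function~$F$, independent of $k,l,\iota$, such that
$$\Phi_{w(k,l,\iota)}\ =\ F+\eta\,X^4Y^5\Delta+X^{12}Y^{18}\,\Phi_{w(k'+2,\,l',\,3-\iota)}.$$
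\end{Prop}

\begin{proof}
We follow the word through the times $0,\dots,17$.

\smallskip
\emph{Time $0$.} Rule (R3) applies, with $a$ jumping, and gives
$$g_0\,a^kg_{11}b_3g_8g_3Gb_8\ \cdot\ g_0\,a^{l_2}g_8g_9b_1g_3H_1\ \cdot\ g_0\,a^{l_1}g_8g_3H_2.$$

\emph{Time $1$.} Now $a=(az_1,z_1^{-1})\sigma$ is active and $b_1$ jumps. The word has the form $a^kA\,a^lB$. If $k$ is even, its only first descendant is
$$a^{k/2}A^0\;a^{(l+1)/2}\,(z_1B^1z_1^{-1})\,a^{k/2}\,(z_1A^1z_1^{-1})\,a^{(l-1)/2}\,B^0.$$
The case of even $l$ is symmetric. In either case the exponents become $k',l'$ and the letter $b_1$ is removed. The word $z_1b_1z_1^{-1}$ is inserted into the power of $a$ whose exponent was odd.

\smallskip
\emph{Time $2$.} Here $b_1$ is active and nothing jumps. Write $z_1=q\,b_1y$ with $q:=b_{10}b_{15}g_1$ and $y:=b_{11}b_{16}$. The word has the form $b_1\,y\,b_1\,y^{-1}b_1^{-1}S$, and its only first descendant is $b_1y^{-1}\cdot y\,b_1b_1^{-1}S=b_1S$. So the inserted word becomes $q\,b_1q^{-1}$. After a cyclic permutation we have
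$$g_3\,H_2g_0Zg_{11}b_3g_8\ \cdot\ g_3\,Gb_8g_0Z_2g_8g_9\ \cdot\ g_3\,H_1g_0Z_1g_8.$$
Here $Z,Z_1,Z_2$ are $a^{k'},a^{l'_1},a^{l'_2}$, with $q\,b_1q^{-1}$ inserted into $Z$ if $l$ is even and into $Z_\iota$ if $l$ is odd. Let $\xi,\xi_1,\xi_2$ be these three words with all letters $a$ deleted.

\smallskip
\emph{Time $3$.} Rule (R3), with $a$ and $b_3$ jumping, gives
$$g_3\,a^{k'}b_3Gb_8g_0\xi_2g_8g_9\ \cdot\ g_3\,a^{l'_1}H_2g_0\xi g_{11}g_8\ \cdot\ g_3\,a^{l'_2}H_1g_0\xi_1g_8.$$

\emph{Time $4$.} The active letters form the subword $b_3g_4$, so (R5) applies, with $b_1$ and $b_4$ jumping. Reading on from $g_4$ we meet $\xi_2,H_2,\xi,H_1,\xi_1$ in this order. Thus $b_4$ precedes $b_1$ exactly when $\iota=1$ and $l$ is odd, or $\iota=2$ and $l$ is even. The side word is therefore~$\rho_\eta$. In the other descendant $q$ cancels against~$q^{-1}$, leaving
$$g_3\,a^{k'}b_3b_{13}a\,g_4b_4b_{14}b_1g_6g_7g_{16}b_8g_0g_8g_9\ \cdot\ g_3\,a^{l'_1}h_2g_0g_{11}g_8\ \cdot\ g_3\,a^{l'_2}h_1g_0g_8.$$

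\emph{Times $5,6,7$.} At time $5$ rule (R4) leaves the word unchanged. Then (R2) moves $b_3$ behind $g_6$ and $b_4$ behind~$g_7$. After a cyclic permutation we have
$$g_8\,g_3a^{k'}b_{13}a\,g_4b_{14}b_1g_6b_3g_7b_4g_{16}b_8g_0\ \cdot\ g_8\,g_9g_3a^{l'_1}h_2g_0g_{11}\ \cdot\ g_8\,g_3a^{l'_2}h_1g_0.$$

\emph{Time $8$.} Rule (R3), with $a$ and $b_8$ jumping, gives
$$g_8\,a^{k'+1}b_8g_9g_3h_2g_0g_{11}\ \cdot\ g_8\,a^{l'_2}g_3b_{13}g_4b_{14}b_1g_6b_3g_7b_4g_{16}g_0\ \cdot\ g_8\,a^{l'_1}g_3h_1g_0.$$

\emph{Time $9$.} Rule (R5) applies to $b_8g_9$, with $b_1$ jumping. The side word is $z_9^{-1}g_9b_1$, and we continue with
$$g_8\,a^{k'+1}b_8a\,b_5g_9b_9b_1b_6g_3h_2g_0g_{11}\ \cdot\ g_8\,a^{l'_2}g_3b_{13}g_4b_{14}g_6b_3g_7b_4g_{16}g_0\ \cdot\ g_8\,a^{l'_1}g_3h_1g_0.$$

\emph{Times $10,\dots,17$.} The remaining steps are as follows.
$$\begin{array}{|c|c|l|}
\hline
\text{Time}&\text{Rule}&\text{Effect}\\
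\hline
10&\text{(R4)}&\text{none}\\
11&\text{(R2)}&b_3\text{ and }b_8\text{ move behind }g_{11}\\
12&\text{(R2)}&b_4\text{ and }b_9\text{ move behind }g_{12}\\
13&\text{(R1)}&b_5\text{ and }b_{13}\text{ leave; side word }b_5b_{13}\\
14&\text{(R1)}&b_6\text{ and }b_{14}\text{ leave; side word }b_6b_{14}\\
15&\text{(R1)}&\text{none; empty side word}\\
16&\text{(R2)}&b_8\text{ moves behind }g_{16}\\
17&\text{(R1)}&b_9\text{ leaves; side word }b_9\\
\hline
\end{array}$$
At time $18\equiv0$ we arrive, up to cyclic permutation, at
$$g_0\,g_8a^{k'+2}g_9b_1g_3H_2\ \cdot\ g_0\,g_{11}b_3g_8a^{l'_2}g_3Gb_8\ \cdot\ g_0\,g_8a^{l'_1}g_3H_1\ =\ w(k'+2,\,l',\,3-\iota).$$

The six steps at the times $4,9,13,14,15,17$ have degree~$1$, and the other twelve have degree~$2$. All side words except $\rho_\eta$ are independent of $k,l,\iota$. The formula now follows from (\ref{Rec}) and Lemma \ref{Side}.
\end{proof}

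\subsection{Transcendence}

Define $(k(n),l(n))$ by starting from $(k(0),l(0)):=(2,1)$ and iterating the map $(k,l)\mapsto(k'+2,l')$. Then $k(n)\ge2$, $l(n)\ge1$ and $k(n)+l(n)=2n+3$. Let $\epsilon_n\in\{0,1\}$ be the parity of~$l(n)$. By (\ref{Halve}) we have
\begin{equation}\label{LRec}
2\,l(n+1)\ =\ l(n)+(2n+3)\,\epsilon_n.
\end{equation}

\begin{Lem}\label{Aper}
The sequence $(\epsilon_n)$ is not eventually periodic.
\end{Lem}

\begin{proof}
Suppose that it has the minimal eventual period~$p$, and consider only large~$n$. By (\ref{LRec}) the integers $\delta_n:=l(n+p)-l(n)$ satisfy
$$2\,\delta_{n+1}\ =\ \delta_n+2p\,\epsilon_n.$$
The integer $\delta_{n+p}-\delta_n$ is halved at every step and is therefore zero. Thus $(\delta_n)$ is periodic. The displayed relation shows that $\delta_n$ is even. Applied at a maximum and at a minimum, it gives $0\le\delta_n\le2p$.

Suppose that the values $0$ and $2p$ do not occur. Then $\delta_n$ takes at most $p-1$ values. Moreover $\delta_{n+1}$ determines $\delta_n$ and~$\epsilon_n$, as the remainder and quotient of $2\delta_{n+1}$ on division by~$2p$. Hence both sequences have a period less than~$p$, a contradiction. So one of these two values occurs. If $\delta_{n+1}\in\{0,2p\}$, then $\delta_n=\delta_{n+1}$. By periodicity $(\delta_n)$ is constant, and therefore so is~$(\epsilon_n)$.

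If $\epsilon_n=0$ for all large~$n$, the positive integer $l(n)$ is halved forever, which is absurd. If $\epsilon_n=1$ for all large~$n$, then $k(n)-4$ is halved forever, so $k(n)=4$ for large~$n$. But an odd $k\ge3$ has $k'+2\ge6$, so $k(n+1)=4$ forces $k(n)=4$. This contradicts $k(0)=2$.
\end{proof}

\begin{Thm}\label{Trans}
For the postcritically finite quadratic morphism $f$ and the element
$$w\ =\ g_0\,g_8\,b_0^2\,g_9\,b_1\,g_3\,g_{12}\,b_4\;g_0\,g_{11}\,b_3\,g_8\,b_0\,g_3\,g_4\,g_6\,g_7\,g_{16}\,b_8\;g_0\,g_8\,g_3\ \in\ \Gamma_f,$$
the series $\Phi_w$ is transcendental over $\BQ(X,Y)$. In particular it is not rational.
\end{Thm}

\begin{proof}
We have $w=w(2,1,1)$. Let $\eta_n\in\{0,1\}$ be the parity of $\epsilon_n+n+1$, and put $\Theta(T):=\sum_{n\ge0}\eta_nT^n$. Iterating Proposition \ref{Period} gives
$$\Phi_w\ =\ \frac{F}{1-X^{12}Y^{18}}\ +\ X^4Y^5\,\Delta\cdot\Theta(X^{12}Y^{18}).$$
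A linearly recurrent sequence with finitely many values is eventually periodic, so $\Theta$ is not rational by Lemma \ref{Aper}. By Fatou's theorem \cite{Fatou}, a power series with integer coefficients that converges in the unit disc is either rational or transcendental. Hence $\Theta$ is transcendental over $\BQ(T)$.

If $\Phi_w$ were algebraic over $\BQ(X,Y)$, then by Lemma \ref{Differ} so would be $\Theta(X^{12}Y^{18})$. Choose an equation for it whose coefficients in $\BQ[X,Y]$ are not all divisible by $X-1$, and set $X=1$. Then $\Theta(Y^{18})$ is algebraic over $\BQ(Y)$ and hence over $\BQ(Y^{18})$, a contradiction.
\end{proof}

\subsection{Denominators}

\begin{Thm}\label{QuadDenom}
For the same morphism~$f$, those $\Phi_w$ with $w\in\Gamma_f$ that are rational have no common denominator.
\end{Thm}

\begin{proof}
Let $K$ be odd and $0<j<K$. Let $v_j$ be the word at time $0$ obtained from $g_{15}^K$ by inserting the three blocks
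$$g_3g_4g_6g_{11}b_3,\qquad g_7g_{12}b_4,\qquad g_1g_9b_1$$
after $0$, $j$ and $K-j$ letters, respectively. We follow it through the times $0,\dots,17$.

At the times $1$ and $3$, rule (R2) moves $b_1$ behind $g_1$ and $b_3$ behind~$g_3$. At time~$4$, rule (R5) removes $b_4$ and $b_1$ from the second and third block and replaces $g_4$ by~$z_4$. The side word is $\rho_0$ if $j<K/2$ and $\rho_1$ otherwise. At the times $6,7,9,11,12$, rule (R2) moves $b_3,b_4,b_1,b_3,b_4$, respectively, behind the active letter. This restores their original places. At the times $8,13,14$, rule (R1) removes $a,b_{13},b_{14}$. The word is unchanged at the times $2,5$ by (R4) and at the times $0,10,16,17$ by (R1).

At time $15$ the letter $g_{15}=(g_{15},1)\sigma$ is active and nothing jumps. There is one first descendant. In it, a block at position $i$ has moved to position $i/2$ or $(i+K)/2$, whichever is an integer. So at time $18$ we obtain $v_{j'}$ with $2j'\equiv j\bmod K$. Ten of the steps have degree~$2$. With $M:=X^{10}Y^{18}$ this gives
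$$\Phi_{v_j}\ =\ F'+M\,\Phi_{v_{j'}}+\begin{cases}X^3Y^5\Delta&\text{if }j>K/2,\\0&\text{otherwise,}\end{cases}$$
where $F'$ is independent of $j$ and~$K$, and rational by Lemma \ref{Side}. For $K=2^m-1$ with $m\ge2$ and $j=2^{m-1}$ we get
$$\Phi_{v_j}\ =\ \frac{F'}{1-M}+\frac{X^3Y^5\,\Delta}{1-M^m}.$$
These series are rational. Since $\Delta\ne0$, their reduced denominators have unbounded degree.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} O. Adams, T. Hyde: \emph{Profinite iterated monodromy groups of unicritical polynomials.} arXiv:2504.13028.

\bibitem{BM} L. Bartholdi, I. Mitrofanov: The word and order problems for self-similar and automata groups. \emph{Groups Geom. Dyn.} \textbf{14} (2020), 705--728.

\bibitem{BN} L. Bartholdi, V. Nekrashevych: Iterated monodromy groups of quadratic polynomials,~I. \emph{Groups Geom. Dyn.} \textbf{2} (2008), 309--336.

\bibitem{BBSZ} I. V. Bondarenko, N. V. Bondarenko, S. N. Sidki, F. R. Zapata: On the conjugacy problem for finite-state automorphisms of regular rooted trees. With an appendix by R.~M. Jungers. \emph{Groups Geom. Dyn.} \textbf{7} (2013), 323--355.

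\bibitem{DH} A. Douady, J. H. Hubbard: \emph{\'Etude dynamique des polyn\^omes complexes, I, II.} Publ. Math. d'Orsay, 1984--85.

\bibitem{Fatou} P. Fatou: S\'eries trigonom\'etriques et s\'eries de Taylor. \emph{Acta Math.} \textbf{30} (1906), 335--400.

\bibitem{HS} J. H. Hubbard, D. Schleicher: The spider algorithm. \emph{Proc. Sympos. Appl. Math.} \textbf{49} (1994), 155--180.

\bibitem{Jung} W. Jung: \emph{The Thurston algorithm for quadratic matings.} arXiv:1706.04177.

\bibitem{Nek} V. Nekrashevych: \emph{Self-similar groups.} Math. Surveys Monogr. \textbf{117}, Amer. Math. Soc., 2005.

\bibitem{Pil} K. M. Pilgrim: \emph{On the pullback relation on curves induced by a Thurston map.} arXiv:2102.12402.

\bibitem{Pink} R. Pink: \emph{Orbit length generating functions of automorphisms of a rooted regular binary tree.} arXiv:1403.8019.

\bibitem{Poi} A. Poirier: \emph{On post critically finite polynomials, part two: Hubbard trees.} arXiv:math/9307235.

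\bibitem{Sch} D. Schleicher: \emph{Rational parameter rays of the Mandelbrot set.} arXiv:math/9711213.

\bibitem{Tan} Tan Lei: Matings of quadratic polynomials. \emph{Ergodic Theory Dynam. Systems} \textbf{12} (1992), 589--620.

\end{thebibliography}

\end{document}
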